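\documentclass[preprint,prb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\mathop{\rm dist}}
\begin{document}

\title{The absence of local gauge fixing for square-integrable Yang-Mills fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study gauge fixing in the space of square-integrable Yang-Mills potentials on $R^4$. Magpantay argued that the surfaces of his non-linear gauge do not foliate all of this space. We prove that no gauge condition foliates any open part of it. For every compact connected non-Abelian group, no open set of orbits admits a continuous choice of representatives, not even near the vacuum. Singer's argument does not apply here, because the gauge group is contractible and every finite-dimensional family of orbits can be gauge fixed continuously. We construct instead $n$-parameter families, within distance $\epsilon$ of any given orbit, on which every continuous gauge reaches a norm of order $\epsilon n^{1/12}$. For potentials in $L^2\cap L^p(R^4)$, $p\geq2$, a continuous gauge exists on some open set if and only if $p\geq4$. The result for square-integrable potentials holds in every dimension $d\geq3$.
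\end{abstract}

\maketitle

\section{Introduction}

Most calculations in Yang-Mills theory begin with a choice of gauge. Geometrically, one looks for a surface in the space of potentials that crosses each orbit once and gives nearby orbits nearby representatives. In the Abelian theory the surfaces $\partial\cdot A=f$ do this, and together they foliate the configuration space. Magpantay\cite{mag} looked for a non-Abelian substitute among the square-integrable potentials on $R^4$. By relaxing the orthogonality of the surfaces to the orbits, he obtained the non-linear gauge\cite{mag2}
\begin{equation}\label{nlg}
(\partial\cdot D)(\partial\cdot A)=f .
\end{equation}
He argued that these surfaces foliate the non-perturbative regime but not the whole space. This leaves open whether a better condition exists, and how large a region it could cover.

For regular potentials the answer is well known. The Coulomb gauge has copies,\cite{gribov} and Singer\cite{singer} proved that on $S^4$ no continuous gauge covers all the orbits. Soloviev\cite{soloviev} strengthened this by showing that the gauge freedom cannot even be reduced to a finite-dimensional group. These obstructions are global. Near a given orbit a gauge does exist, up to the stabilizer,\cite{slice,uhl} provided nearness is measured in a norm at least as strong as the scale-invariant norm $L^d$. In two dimensions that norm is $L^2$, and Mrowka and Wehrheim\cite{mw} obtained slices that cover whole $L^2$ balls.

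In four dimensions the $L^2$ norm is weaker than the scale-invariant one. It is nevertheless the natural metric of the configuration space. It is the metric used by Magpantay, and it defines the minimal Landau gauge.\cite{dz} Is there a gauge that is continuous in this metric, at least locally? One might try to exclude this by shrinking Singer's obstruction into a small region of space-time. The attempt fails, because the same dilations contract the gauge group to a point. The topology of the group therefore suggests that even a global gauge could exist.

We will show that the opposite is true. \emph{For a non-Abelian group, no non-empty open set of orbits of square-integrable potentials admits a continuous gauge.} The gauge condition may be non-linear or non-local, and it need not be given by an equation. The precise statements are Theorems \ref{main} and \ref{quant}.

The reason is a competition between surface and volume. We enclose a field-free core in a thin shell that carries $n$ parameters. Each configuration of this family has a gauge in which the potential lives on the shell and has squared norm at most of order $n^{1/3}$. A gauge that depends continuously on the orbit, on the other hand, must oscillate throughout the core for some value of the parameters. This costs a squared norm of order $n^{1/2}$.

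We know of no earlier result of this kind for Yang-Mills fields. Michor and Schichl\cite{ms} showed that slices fail for generalized connections on fibre bundles without a structure group, which is a different problem. Pixley\cite{pixley} gave an abstract example in which continuous selections exist over finite-dimensional spaces but fail over an infinite-dimensional one. Our construction borrows three tools. The parameters are the labelled partitions of an interval used by Hobby and Rice and by Alon.\cite{necklace} The counting follows the estimates of widths by Gromov and Guth.\cite{width} Gauges of small norm are found by the averaging method of Hardt and Lin,\cite{hl} which Petrache and Rivi\`ere\cite{pr} have used in the construction of singular gauges.

The paper is arranged as follows. Section II describes the orbit space and shows that it has no finite-dimensional obstruction. Section III treats the cases in which the Landau gauge works, namely the Abelian theory and norms at least as strong as $L^d$. Section IV constructs the shell. Section V proves the main results and draws the consequences for foliations and for Gribov copies.

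\section{The Geometry of the Orbit Space}

Let $d\geq3$ and let $G\subset U(N)$ be a compact connected Lie group. Potentials take values in its Lie algebra and are anti-Hermitian. We write $|\cdot|$ for the Hilbert-Schmidt norm and $\|\cdot\|_s$ for the norm of $L^s(R^d)$. The constants $C,c>0$ depend only on $d$, on $G\subset U(N)$ and on the exponents.

For $2\leq p<\infty$, the configuration space $\cA_p$ is the reflexive Banach space of potentials with
\begin{equation}
\|A\|=\max\{\|A\|_2,\|A\|_p\}<\infty .
\end{equation}
The gauge group is
\begin{equation}
\cG_p=\{g:R^d\to G\ :\ g-1\in L^{2^*},\ \|\nabla g\|<\infty\},\qquad 2^*=\frac{2d}{d-2},
\end{equation}
with distance $\|\nabla g-\nabla h\|$. By the Sobolev inequality this distance controls $\|g-h\|_{2^*}$. Magpantay's setting is $d=4$, $p=2$, $G=SU(2)$; his norm on gauge transformations is equivalent to ours by Hardy's inequality. The group acts by $A^g=g^{-1}Ag+g^{-1}\nabla g$, so that
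\begin{equation}\label{iso}
\|A^g-B^g\|=\|A-B\| ,
\end{equation}
and $B=A^g$ is equivalent to
\begin{equation}\label{ode}
\nabla g=gB-Ag .
\end{equation}
If $g_j\to g$ locally in measure and $F\in L^s$ with $s<\infty$, then $g_jF\to gF$ in $L^s$ by dominated convergence. Hence the group operations and the action are continuous.

We need two properties of the orbits. The first is that each orbit is a copy of the group. Write equation (\ref{ode}) as
\begin{equation}\label{cov}
\nabla(g-1)+[A,g-1]=g(A^g-A).
\end{equation}
Since ${\rm Re\,tr}(\phi^\dagger[A_\mu,\phi])=0$ for every matrix $\phi$, we have $\big|\nabla|g-1|\big|\leq|A^g-A|$. The Sobolev inequality then gives $\|g-1\|_{2^*}\leq C\|A^g-A\|_2$, so the action is free. If $A^{g_j}\to A$, then $g_j\to1$ in measure, and equation (\ref{cov}) gives $\|\nabla g_j\|\to0$. Thus $g\mapsto A^g$ is a homeomorphism of $\cG_p$ onto the orbit $[A]$.

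The second is a compactness property. Suppose that $A_j\to A$ in norm and that $A_j^{g_j}\to B$ weakly in $\cA_p$. Then there is a $g\in\cG_p$ such that
\begin{equation}\label{compact}
B=A^g\qquad\text{and}\qquad g_j\to g\ \text{ in }L^1_{\rm loc}.
\end{equation}
Indeed, $\|\nabla g_j\|$ is bounded by equation (\ref{ode}). By Rellich's theorem, every subsequence has a further subsequence that converges almost everywhere to some $g\in\cG_p$. Equation (\ref{ode}) passes to the limit in the sense of distributions, and the limit $g$ is unique because the action is free.

In particular the orbits are closed. The orbit space $\cM_p=\cA_p/\cG_p$ is therefore a metric space with
\begin{equation}
\rho([A],[B])=\inf_g\|A^g-B\| .
\end{equation}
The projection $\pi:\cA_p\to\cM_p$ maps open balls onto open balls, so $\pi$ is open and $\rho$ induces the quotient topology. By a \emph{gauge} on a set $W\subset\cM_p$ we mean a map $\gamma:W\to\cA_p$ with $\gamma(\cO)\in\cO$ for every $\cO\in W$.

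We now show that for $p<d$ no single finite-dimensional family of orbits can obstruct a gauge.

\begin{proposition}\label{lift}
Let $2\leq p<d$ and let $Y$ be a compact metric space of finite dimension. For every continuous $f:Y\to\cM_p$ there is a continuous $\tilde A:Y\to\cA_p$ with $\pi\circ\tilde A=f$.
\end{proposition}

We use the following case of Michael's selection theorem.\cite{michael} A lower semicontinuous map from $Y$ to the non-empty closed contractible subsets of a complete metric space has a continuous selection if its values are equi-locally contractible. The last condition means that every neighbourhood $U$ of a point contains a neighbourhood $U'$ of that point such that $\cO\cap U'$ contracts within $\cO\cap U$ for all the values $\cO$.

The map $q\mapsto f(q)\subset\cA_p$ is lower semicontinuous, because $\dist(A,f(q))=\rho([A],f(q))$ is continuous in $q$. To contract the orbits, put $g_t(x)=g(x/t)$ for $0<t\leq1$ and $g_0=1$. Then
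\begin{equation}\label{dil}
\|\nabla g_t\|\leq t^{d/p-1}\|\nabla g\| .
\end{equation}
Dilations act continuously on $L^s$, so $(t,g)\mapsto g_t$ is a contraction of $\cG_p$, and hence of each orbit.

It remains to check the local condition. Let $U$ be the ball of radius $\epsilon$ about $A_0$. Choose $\eta$ such that $\|\nabla g\|<\eta$ implies $\|A_0^g-A_0\|<\epsilon/2$. Then choose $\delta<\epsilon/2$ such that $\|A_0^g-A_0\|<2\delta$ implies $\|\nabla g\|<\eta$, and let $U'$ be the ball of radius $\delta$ about $A_0$. If both $A$ and $A^g$ lie in $U'$, then $\|A_0^g-A_0\|<2\delta$ by equation (\ref{iso}). Hence $\|\nabla g_t\|<\eta$ for all $t$, and
\begin{equation}\label{elc}
\|A^{g_t}-A_0\|\leq\|A-A_0\|+\|A_0^{g_t}-A_0\|<\epsilon .
\end{equation}
So $[A]\cap U'$ contracts to $A$ within $[A]\cap U$, which proves Proposition \ref{lift}.

\section{The Landau Gauge Condition}

This section gives the positive results that mark the limits of our theorem. Let $\Pi=\nabla\Delta^{-1}\partial\cdot{}$ be the projection onto gradients. It is bounded on $L^s$ for $1<s<\infty$.

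In the Abelian theory $g^{-1}\nabla g$ has zero curl, and the orbit of $A$ consists of all $A+\nabla\Lambda$ in $\cA_p$. Then $\gamma([A])=A-\Pi A$ is a continuous gauge on the whole orbit space, for every $p$.

In the non-Abelian theory the same condition works locally if the norm is strong enough. This is a version of Uhlenbeck's theorem,\cite{uhl} and we follow her method. We include the proof only because our spaces are different.

\begin{proposition}\label{landau}
If $p\geq d$, the condition $\partial\cdot A=0$ defines a continuous gauge on a neighbourhood of the vacuum orbit in $\cM_p$.
\end{proposition}

Let $B$ and $B'$ be transverse, and let $B'=(B+E)^g$. The divergence of equation (\ref{ode}) is
\begin{equation}
\Delta g=\nabla g\cdot B'-B\cdot\nabla g-\partial\cdot(Eg).
\end{equation}
For $2\leq s<\infty$, the H\"older and Hardy-Littlewood-Sobolev inequalities give
\begin{equation}\label{hls}
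\|\nabla\Delta^{-1}(FH)\|_s\leq C\|F\|_d\|H\|_s .
\end{equation}
Call a potential \emph{admissible} if it is transverse and its $L^d$ norm is at most $\eta$. We fix $\eta$ so small that, for admissible $B$ and $B'$, the first two terms can be absorbed. Then
\begin{equation}\label{apriori}
\|\nabla g\|_s\leq C\|E\|_s\qquad(s=2,d,p,2p)
\end{equation}
whenever $\nabla g$ and $E$ lie in $L^s$. Taking $E=0$ shows that an orbit contains at most one admissible potential. Taking $B=0$ shows that an admissible transform $A^g$ of $A$ obeys
\begin{equation}\label{bound}
\|A^g\|_s\leq C\|A\|_s .
\end{equation}

For existence, first let $A\in C_c^\infty$ with $\|A\|<\epsilon$, where $C\epsilon<\eta/2$. Consider the set of $t\in[0,1]$ for which $tA$ has an admissible transform $B$ under $\cG_{2p}$. It contains $0$, and it is closed by equations (\ref{bound}) and (\ref{compact}).

The set is also open. The parameters $\Lambda\in L^{2^*}$ with $\nabla\Lambda\in\cA_{2p}$ form a Banach space that embeds in $L^\infty$, because $2p>d$. Hence $(\Lambda,E)\mapsto\Pi\big((B+E)^{\exp\Lambda}\big)$ is a smooth map into the gradients in $\cA_{2p}$. Its derivative in $\Lambda$ at the origin is
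\begin{equation}
\Lambda\mapsto\nabla\Lambda+\nabla\Delta^{-1}[B_\mu,\partial_\mu\Lambda],
\end{equation}
which is invertible for small $\eta$ by equation (\ref{hls}). Since $\|B\|_d<\eta/2$, the implicit function theorem gives admissible transforms for all nearby $t$. Thus $t=1$ belongs to the set. Approximation, with equations (\ref{bound}) and (\ref{compact}), extends the result to every $A\in\cA_p$ with $\|A\|<\epsilon$.

For continuity, let $B$ be admissible with $\rho([B],[0])<\epsilon$. Orbits that converge to $[B]$ can be written as $[B+E_j]$ with $E_j\to0$. Their admissible points $(B+E_j)^{g_j}$ have $g_j\to1$ by equation (\ref{apriori}), so they converge to $B$. This proves Proposition \ref{landau}.

\section{Geometry of a Thin Shell}

From now on $G$ is non-Abelian and $2\leq p<\min\{d,4\}$. We put
\begin{equation}
\nu=d-1,\qquad r=\min\{\nu,3\},
\end{equation}
so that $p<r+1$. We identify $SU(2)$ with the unit quaternions in $\mathbb H=\mathbb C\oplus\mathbb C\mathbf j$. Any root of $G$ gives a homomorphism $\iota:SU(2)\to G$ whose kernel lies in $\{\pm1\}$.

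The construction has three steps. We first build a scalar function on $R^\nu$ that depends on $n$ parameters. We then combine $r$ rotated copies of it so that they are seldom small together. Finally we use the result to pull back the instanton bundle to a shell in $R^d$.

The parameter space is
\begin{equation}
K_n=\Big\{q\in\mathbb C^{n+1}:\ \sum_{i=0}^n|q_i|=1,\quad q_i^3\in[0,\infty)\text{ for all }i\Big\},\qquad n\geq1 .
\end{equation}
It is the join of $n+1$ three-point sets, so it is an $(n-1)$-connected polyhedron of dimension $n$. Multiplication by $\omega=e^{2\pi\mathbf i/3}$ generates a free action of $Z_3$ on it. A point $q$ cuts $[0,1]$ at the points $c_i=|q_0|+\cdots+|q_{i-1}|$, $0\leq i\leq n+1$. It labels each non-empty interval $(c_i,c_{i+1})$ with the cube root of unity $q_i/|q_i|$.

We transfer this partition to the cube $Q_0=(-3,3)^\nu$. Consider its open dyadic subcubes $Q$. Those of generation $k$ have side $\ell_Q=6\cdot2^{-k}$, and $\hat Q$ denotes the parent of $Q$. Attach an interval $J_Q$ to each cube as follows. Put $J_{Q_0}=(0,1)$. Given $J_Q$, divide it into $2^\nu$ equal intervals and assign them to the children of $Q$ in any fixed order. Define
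\begin{equation}
\theta_Q(q)=\frac{q_i}{|q_i|}\,\min\Big\{1,\frac{\dist(J_Q,\{c_0,\ldots,c_{n+1}\})}{|J_Q|}\Big\}
\qquad\text{if }\ \overline{J_Q}\subset(c_i,c_{i+1}),
\end{equation}
and $\theta_Q(q)=0$ if $\overline{J_Q}$ contains a cut. Each $\theta_Q$ is continuous in $q$, and $\theta_{Q_0}=0$. Along a decreasing chain of cubes, the moduli $|\theta_Q|$ do not decrease and the non-zero values share one phase. Our scalar function is
\begin{equation}\label{sigma}
\sigma_q(y)=\sum_{Q\neq Q_0}\big(\theta_Q(q)-\theta_{\hat Q}(q)\big)\dist(y,Q^c),\qquad y\in R^\nu .
\end{equation}
Only the chain of cubes containing $y$ contributes. Their coefficients have a common phase, and their moduli add up to at most one. The series therefore converges uniformly, $\sigma_q$ is Lipschitz, and
\begin{equation}\label{sigmaprop}
|\sigma_q|\leq3,\qquad|\nabla\sigma_q|\leq1,\qquad\sigma_q^3\geq0,\qquad\sigma_{\omega q}=\omega\sigma_q .
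\end{equation}

Let $\cW(q)$ be the family of maximal cubes with $|\theta_Q(q)|=1$. In each generation at most $3(n+2)$ cubes have $|\theta_Q|<1$, namely three for each cut. Hence the disjoint cubes of $\cW(q)$ cover $Q_0$ up to a null set, and at most $\min\{2^{\nu k},Cn\}$ of them belong to generation $k$. Splitting the sum where $2^{\nu k}$ passes $n$, we find for $0<\alpha<\nu$
\begin{equation}\label{count}
\sum_{Q\in\cW(q)}\ell_Q^{\,\nu-\alpha}\leq C\sum_{k\geq0}\min\{2^{\nu k},n\}\,2^{-k(\nu-\alpha)}\leq Cn^{\alpha/\nu}.
\end{equation}
On a cube $Q\in\cW(q)$, the function $|\sigma_q|$ is a convex combination of the functions $\dist(y,Q'^c)$ with $Q'\supset Q$. Thus
\begin{equation}\label{tent}
|\sigma_q(y)|\geq\dist(y,Q^c)\qquad\text{for }y\in Q\in\cW(q).
\end{equation}
If $q'$ is close to $q$, every proper dyadic subcube of this $Q$ still has $|\theta(q')|=1$. On $Q$ the series for $\sigma_{q'}$ then reduces to a fixed finite set of terms with continuous coefficients. Therefore
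\begin{equation}\label{ae}
\sigma_{q'}\to\sigma_q\quad\text{and}\quad\nabla\sigma_{q'}\to\nabla\sigma_q\quad\text{almost everywhere as }q'\to q .
\end{equation}

For the second step, fix rotations $R_1,\ldots,R_r$ of $R^\nu$ such that any $r$ vectors, obtained by taking one column from each $R_a$, are linearly independent. Generic rotations have this property because $r\leq\nu$. Put $\sigma^a_q(y)=\sigma_q(R_a^{-1}y)$ and
\begin{equation}
\Psi_q=\sigma_q^1+\mathbf i\,\sigma_q^2+\sigma_q^3\,\mathbf j\ \in\ \mathbb H ,
\end{equation}
where the superscripts now label the copies, and the last term is omitted if $r=2$. Then $\Psi_{\omega q}=\omega\Psi_q$. When the first two terms are non-zero, the angle between them is $30^\circ$, $90^\circ$ or $150^\circ$. The third term is orthogonal to both. Hence $|\Psi_q|\geq\frac12\max_a|\sigma^a_q|$.

We will now show that, uniformly in $q$,
\begin{equation}\label{key}
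\int_{|y|<3}|\Psi_q|^{-\alpha}\,dy\leq Cn^{\alpha/\nu}\qquad\text{for }0<\alpha<r .
\end{equation}
Up to a null set, the ball $|y|<3$ is covered by the intersections $Q_1\cap\cdots\cap Q_r$ with $Q_a\in R_a\cW(q)$. On such an intersection, equation (\ref{tent}) gives
\begin{equation}
|\Psi_q(y)|^{-\alpha}\leq C\prod_{a=1}^r\dist(y,Q_a^c)^{-\alpha/r}\leq C\sum_{F_1,\ldots,F_r}\ \prod_{a=1}^r\dist(y,F_a)^{-\alpha/r},
\end{equation}
where $F_a$ runs over the $2\nu$ hyperplanes that bound $Q_a$. The normals of $F_1,\ldots,F_r$ are independent and belong to a fixed finite set. The signed distances to these hyperplanes can therefore be used as $r$ of the $\nu$ affine coordinates, with uniform constants. Let $\ell$ be the smallest side among $Q_1,\ldots,Q_r$. On the intersection each coordinate ranges over an interval of length at most $C\ell$. Since $\alpha/r<1$, the integral over the intersection is at most $C\ell^{\nu-\alpha}$.

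A cube of side $\ell$ meets at most $C$ disjoint cubes of side at least $\ell$, by comparison of volumes. So each cube is the smallest member of at most $C$ non-empty intersections. The integral in equation (\ref{key}) is thus at most $C\sum_{\cW(q)}\ell_Q^{\nu-\alpha}$, and equation (\ref{count}) finishes the proof.

For the third step, write $x=(y,x_d)\in R^d$ and $\tau(x)=|x_1|+\cdots+|x_d|-2$. We call $\{\tau<-1\}$ the core, $\{|\tau|\leq1\}$ the shell and $\{\tau>1\}$ the exterior. Define
\begin{equation}
\Phi_q(x)=\big(\tau,\ (1-|\tau|)_+\Psi_q(y)\big)\in R\oplus\mathbb H,\qquad v_q=\Phi_q/|\Phi_q|\in S^4 .
\end{equation}
Then $v_q=(-1,0)$ in the core and $v_q=(1,0)$ in the exterior. Since $\Psi_q$ and its gradient are uniformly bounded, we have $|\nabla\Phi_q|\leq C$ and $|\Phi_q|\geq c(|\tau|+|\Psi_q|)$ on the shell. The map $x\mapsto(y,\tau)$ is at most two-to-one and has Jacobian $\pm1$. For $1<s<r+1$, equation (\ref{key}) with $\alpha=s-1$ gives
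\begin{equation}\label{energy}
\int|\nabla v_q|^s\,dx\leq C\int_{|y|<3}dy\int_{-\infty}^\infty\frac{d\tau}{(|\tau|+|\Psi_q(y)|)^s}\leq Cn^{(s-1)/\nu}.
\end{equation}
The pointwise gradient is also the weak gradient. This follows by dominated convergence from the approximations $\Phi_q/(|\Phi_q|^2+\delta)^{1/2}$, $\delta\to0$.

A point $v=(v_0,w)\in S^4$ defines the projector onto a quaternionic line
\begin{equation}
P(v)=\frac12\begin{pmatrix}1+v_0&\bar w\\ w&1-v_0\end{pmatrix}.
\end{equation}
By a \emph{frame} for $q$ we mean a unit column $\psi=(\psi_1,\psi_2)^T\in W^{1,p}_{\rm loc}(R^d,\mathbb H^2)$ such that $\psi\psi^\dagger=P(v_q)$, and $\psi=(1,0)^T$ in the exterior. Its potential is the pull-back of the one-instanton connection,
\begin{equation}
A_\psi=\iota_*(\psi^\dagger\nabla\psi)\in\cA_p .
\end{equation}
Two frames for the same $q$ are related by $\psi'=\psi z$, where $z=\psi^\dagger\psi'$ takes values in $SU(2)$ and equals $1$ in the exterior. Thus $\iota(z)\in\cG_p$ and
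\begin{equation}\label{change}
A_{\psi z}=(A_\psi)^{\iota(z)} .
\end{equation}
The matrix $T={\rm diag}(1,\omega)$ satisfies $TP(v_q)T^\dagger=P(v_{\omega q})$. Hence, if $\psi$ is a frame for $q$,
\begin{equation}\label{twist}
T\psi\ \text{ is a frame for }\omega q,\qquad A_{T\psi}=A_\psi .
\end{equation}

To obtain frames of small norm we average over a family of them. For $b\in\mathbb H$ with $|b|<1$, put
\begin{equation}
\psi_{q,b}=\frac{P(v_q)e_b}{|P(v_q)e_b|},\qquad e_b=(1,b)^T .
\end{equation}
This equals $(1,0)^T$ in the exterior and $(0,b/|b|)^T$ in the core, and $|\nabla\psi_{q,b}|\leq C|\nabla v_q|/|P(v_q)e_b|$. If $P(v)=\phi\phi^\dagger$, then $|P(v)e_b|=|\bar\phi_1+\bar\phi_2b|$. For $s<4$ it follows that
\begin{equation}
\sup_{v\in S^4}\int_{|b|<1}|P(v)e_b|^{-s}\,d^4b<\infty .
\end{equation}
Indeed, the integrand is bounded when $|\phi_2|\leq1/2$, and otherwise we can integrate over the variable $\bar\phi_1+\bar\phi_2b$. Fubini's theorem and equation (\ref{energy}) now give
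\begin{equation}\label{avg}
\int_{|b|<1}d^4b\int\frac{|\nabla v_q|^s}{|P(v_q)e_b|^s}\,dx\leq Cn^{(s-1)/\nu},\qquad1<s<r+1 .
\end{equation}
By the same regularization as above, $\psi_{q,b}$ is a frame for almost every $b$. Taking $s=p$, we see that every $q$ has a frame with
\begin{equation}\label{cheap}
\|A_\psi\|_p\leq Cn^{(p-1)/(p\nu)} .
\end{equation}

The average also controls the dependence on $q$. Let $q^{(j)}\to q$. By equation (\ref{ae}), the potentials of $\psi_{q^{(j)},b}$ converge to that of $\psi_{q,b}$ for almost every pair $(b,x)$. They are supported in a fixed bounded set, and by equation (\ref{avg}) they are bounded in $L^s(d^4b\,dx)$ for some $s>p$. By Vitali's theorem they converge in $L^p(d^4b\,dx)$. After passing to a subsequence, we can therefore choose one $b$ for which all these maps are frames and
\begin{equation}\label{conv}
A_{\psi_{q^{(j)},b}}\to A_{\psi_{q,b}}\qquad\text{in }\cA_p .
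\end{equation}

\section{The Absence of a Local Gauge}

We can now state the main results. Recall that $G$ is non-Abelian, $d\geq3$ and $2\leq p<\min\{d,4\}$.

\begin{theorem}\label{main}
No non-empty open set $W\subset\cM_p$ admits a continuous gauge. This remains true if the gauge is required only on those orbits in $W$ that contain a smooth compactly supported potential, and if it need only be continuous into the weak topology of $\cA_p$.
\end{theorem}

\begin{theorem}\label{quant}
Let $A_0\in\cA_p$ and $\epsilon>0$. For all sufficiently large $n$ there is a continuous map $q\mapsto A(q)$, from the $n$-dimensional polyhedron $K_n/Z_3$ to a finite-dimensional space of smooth compactly supported potentials, with the following properties. First, $\rho([A(q)],[A_0])<\epsilon$ for all $q$. Second, every weakly continuous map $B:K_n/Z_3\to\cA_p$ with $B(q)\in[A(q)]$ satisfies
\begin{equation}\label{amp}
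\sup_q\|B(q)\|\geq c\,\epsilon\,n^\kappa,\qquad\kappa=\frac{d-p}{p\,d\,(d-1)} .
\end{equation}
In particular, $\kappa=1/12$ for $d=4$ and $p=2$.
\end{theorem}

We begin with Theorem \ref{quant}. Let $A_1$ be obtained by setting $A_0$ equal to zero in a ball $|x|<R$, with $R\leq1$ so small that $\|A_1-A_0\|<\epsilon/3$. Replace every frame $\psi(x)$ by $\psi(x/\lambda)$, where $3\lambda<R$, and keep the same notation. The core and the shell now lie in the region where $A_1=0$. Put
\begin{equation}
f(q)=[A_1+A_\psi],\qquad\psi\text{ any frame for }q .
\end{equation}
The orbit does not depend on the frame, by equation (\ref{change}) and because $z=1$ wherever $A_1\neq0$. Equation (\ref{twist}) gives $f(\omega q)=f(q)$. Equation (\ref{conv}), applied to arbitrary subsequences, shows that $f$ is continuous.

On the unit ball the $L^p$ norm controls the $L^2$ norm, so equation (\ref{cheap}) becomes
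\begin{equation}\label{upper}
\rho(f(q),[A_1])\leq C_1\lambda^{d/p-1}n^{(p-1)/(p\nu)} .
\end{equation}
We choose $\lambda$ so that the right side equals $\epsilon/3$. Since $p<d$, this $\lambda$ tends to zero as $n\to\infty$, and $3\lambda<R$ holds for large $n$.

Now let $B:K_n\to\cA_p$ be weakly continuous, with $B(q)\in f(q)$ and $B(\omega q)=B(q)$. We will show that $B(q)$ is large in the core for some $q$. Given a frame $\psi$ for $q$, there is a unique $g\in\cG_p$ with $B(q)=(A_1+A_\psi)^g$. In the core $\psi=(0,\psi_2)^T$ with $\psi_2\in SU(2)$. There we have
\begin{equation}\label{u}
B(q)=u_q^{-1}\nabla u_q,\qquad u_q=\iota(\psi_2)\,g .
\end{equation}
The map $u_q$ from the core to $G$ has three properties.

First, it does not depend on the frame. Replacing $\psi$ by $\psi z$ replaces $g$ by $\iota(z)^{-1}g$, and the product in equation (\ref{u}) is unchanged.

Second, $q\mapsto u_q$ is continuous in $L^1$. Given $q^{(j)}\to q$, pass to a subsequence and use the frames of equation (\ref{conv}). They all have $\psi_2=b/|b|$ in the core, and the corresponding $g_j$ converge to $g$ in $L^1_{\rm loc}$ by equation (\ref{compact}). This applies to every subsequence, so the whole sequence converges.

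Third, the frame $T\psi$ for $\omega q$ has the same potential as $\psi$, and $B(\omega q)=B(q)$. It therefore gives the same $g$, and
\begin{equation}\label{equiv}
u_{\omega q}=\iota(\omega)\,u_q .
\end{equation}

The matrix $\iota(\omega)$ has order three and is conjugate to its inverse through $\iota(\mathbf j)$. Hence there is a unit row vector $\xi\in\mathbb C^N$ with $\xi\,\iota(\omega)=\omega\xi$. The field $w_q=\xi u_q$ satisfies
\begin{equation}
|w_q|=1,\qquad|\nabla w_q|\leq|B(q)|,\qquad w_{\omega q}=\omega w_q .
\end{equation}
The core contains the cube $(-\lambda/d,\lambda/d)^d$. Divide this cube into $m^d$ equal cells, where $m$ is the integer part of $(n/2N)^{1/d}$. The averages of $w_q$ over the cells define a continuous map $K_n\to\mathbb C^{Nm^d}$ that commutes with multiplication by $\omega$.

We apply Dold's version of the Borsuk-Ulam theorem.\cite{dold} It states that there is no equivariant map from an $(n-1)$-connected $Z_3$-space to a free $Z_3$-polyhedron of dimension at most $n-1$. The unit sphere of $\mathbb C^{Nm^d}$ is such a polyhedron, since $2Nm^d-1\leq n-1$. Our map must therefore have a zero. That is, for some $q$ the field $w_q$ has zero average in every cell. The Poincar\'e inequality, summed over the cells, gives
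\begin{equation}
(2\lambda/d)^d=\int_{\rm cube}|w_q|^p\leq C\Big(\frac{\lambda}{m}\Big)^p\int_{\rm cube}|\nabla w_q|^p\leq C\Big(\frac{\lambda}{m}\Big)^p\|B(q)\|_p^p .
\end{equation}
With our choice of $\lambda$, this reads
\begin{equation}\label{lower}
\|B(q)\|\geq c\,\lambda^{d/p-1}n^{1/d}=\frac{c}{3C_1}\,\epsilon\,n^{\frac1d-\frac{p-1}{p\nu}}=\frac{c}{3C_1}\,\epsilon\,n^\kappa .
\end{equation}

It remains to make the family smooth. By Proposition \ref{lift}, $f$ has a continuous lift $\tilde A$ on $K_n/Z_3$. Smooth compactly supported potentials are dense in $\cA_p$. A finite partition of unity therefore gives a continuous family $A(q)$, in a finite-dimensional space of such potentials, with $\|A(q)-\tilde A(q)\|<\epsilon/3$. Its orbits lie within $\epsilon$ of $[A_0]$.

Suppose that $A(q)^{h(q)}$ is weakly continuous on $K_n/Z_3$. By equation (\ref{compact}), $h$ is continuous in $L^1_{\rm loc}$. Hence
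\begin{equation}
\tilde A^h=A^h+h^{-1}(\tilde A-A)h
\end{equation}
is a weakly continuous lift of $f$, and it differs from $A^h$ by less than $\epsilon/3$. Equation (\ref{lower}) applies to this lift and yields equation (\ref{amp}) for large $n$. This proves Theorem \ref{quant}.

Theorem \ref{main} follows. Let $\gamma$ be a weakly continuous gauge on the orbits in $W$ that meet $C_c^\infty$. These orbits are dense, so we may pick one of them, $[A_0]$. Weakly convergent sequences are bounded, so there are $\epsilon$ and $M$ such that the ball of radius $\epsilon$ about $[A_0]$ lies in $W$ and $\|\gamma\|\leq M$ wherever $\gamma$ is defined in this ball. Then $B(q)=\gamma([A(q)])$ contradicts equation (\ref{amp}) for large $n$.

We now return to gauge-fixing surfaces and draw three consequences.

First, no family of surfaces foliates an open part of $\cA_p$ transversally to the orbits. Such a foliation would give an open set $U$ homeomorphic to a product $V\times V'$. The sets $V\times\{v'\}$ would be the surfaces, and the sets $\{v\}\times V'$ would be the path components of the orbits in $U$. By equation (\ref{elc}), $U$ contains a ball $U'$ that meets at most one such component of each orbit. Sliding $U'$ along these components onto a fixed surface would then define a continuous gauge on the open set $\pi(U')$, contrary to Theorem \ref{main}. This applies to the surfaces (\ref{nlg}), in the perturbative and the non-perturbative regime alike, and to any modification of them.

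Second, allowing countably many Gribov copies does not help. Call a non-empty closed set $S\subset\cA_p$ \emph{stable} if $\pi:S\to\cM_p$ is open. This says that each solution of the gauge condition survives a small change of the orbit, as it would at a transversal intersection in finite dimensions. \emph{Every non-empty relatively open part of a stable surface meets some orbit in uncountably many points.} Indeed, such a part is completely metrizable. A continuous open map with countable fibres, from a completely metrizable space onto a metric space, is a local homeomorphism on a dense open set.\cite{open} A local inverse would contradict Theorem \ref{main}.

Third, the minimal Landau gauge cannot be approximated continuously within any factor. Take $p=2$ and $A_0=0$ in Theorem \ref{quant}. It shows that no rule $A\mapsto g(A)\in\cG_2$ on $C_c^\infty$, continuous on finite-dimensional subspaces, can satisfy
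\begin{equation}
\|A^{g(A)}\|_2\leq M\inf_{g\in\cG_2}\|A^g\|_2
\end{equation}
with a fixed $M$. Here the rule need not even give the same result for gauge-equivalent potentials.

Finally, continuity on an open set cannot be replaced in Theorem \ref{main} by continuity at a point. For $p=2$ this follows from the known convexity argument for the fundamental modular region.\cite{fmr} By equation (\ref{compact}), each orbit contains a point of least norm. Let $\gamma$ select one. If $A$ is such a point and $0\leq t<1$, then
\begin{equation}
\|(tA)^g\|_2^2-\|tA\|_2^2=t\big(\|A^g\|_2^2-\|A\|_2^2\big)+(1-t)\|\nabla g\|_2^2\geq(1-t)\|\nabla g\|_2^2 .
\end{equation}
If $\cO_j\to[tA]$, there are $g_j$ with $\|\gamma(\cO_j)-(tA)^{g_j}\|_2\to0$, while $\|\gamma(\cO_j)\|_2=\rho(\cO_j,[0])\to\|tA\|_2$. Hence $g_j\to1$ and $\gamma(\cO_j)\to tA$. The minimal Landau gauge is thus continuous at a dense set of orbits. By Theorem \ref{main}, it is also discontinuous at a dense set of orbits, as is every other gauge.

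\section{Conclusion}

We have shown that the Gribov problem for square-integrable potentials is present in every neighbourhood of every orbit. For a compact connected non-Abelian group in any dimension $d\geq3$, no gauge is continuous on an open set, although each finite-dimensional family of orbits can be gauge fixed. The failure of the non-linear gauge to foliate the configuration space is therefore shared by all gauge conditions and by all open regions.

In three and four dimensions, Theorem \ref{main} and Proposition \ref{landau} give the exact threshold: some open set of $\cM_p$ admits a continuous gauge if and only if $p\geq d$. The local slices known in stronger norms are not affected. We have not settled the range $4\leq p<d$ in five or more dimensions, and we do not know whether the exponent $\kappa$ is optimal.

\end{document}
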